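\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[top=2.5cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{A short proof of sub-$L^1$ orbit equivalence for rank-one systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

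\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Correia and Petrakos that rank-one systems are pairwise sub-$L^1$ orbit equivalent. The orbit equivalence is built by composing exchanges of three intervals, and a single inequality controls both of its cocycles.
\end{abstract}

\maketitle

\section{Introduction}

By Dye's theorem~\cite{Dye}, the partition into orbits does not distinguish one free ergodic probability-measure-preserving (p.m.p.) transformation from another. Quantitative orbit equivalence asks how much more can be seen once the distortion of distances along orbits is restricted.

Let $T\in\Aut(X,\mu)$ and $S\in\Aut(Y,\nu)$ be free ergodic p.m.p.\ transformations of standard probability spaces. A measure isomorphism $\varphi\colon X\to Y$ is an \emph{orbit equivalence} if, almost everywhere,
\[
\varphi(Tx)=S^{c_T(x)}\varphi(x)\quad\text{and}\quad\varphi^{-1}(Sy)=T^{c_S(y)}\varphi^{-1}(y)
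\]
for some integers $c_T(x)$ and $c_S(y)$. Freeness makes these integers unique, and the resulting measurable functions are the \emph{cocycles} of $\varphi$. We measure their size as in~\cite{DKLMT,NP}.

\begin{definition}
Let $\omega\colon\R_+\to\R_+$ be non-decreasing. We say that $T$ and $S$ are \emph{$\omega$-integrably orbit equivalent} if $\omega(|c_T|)$ and $\omega(|c_S|)$ are both integrable for some orbit equivalence between them. If this is so for every $\omega$ that is \emph{sublinear}, meaning that $\omega(r)/r\to0$ as $r\to\infty$, we say that they are \emph{sub-$L^1$ orbit equivalent}.
\end{definition}

For linear $\omega$ the relation is rigid.

\begin{theorem*}[Belinskaya~\cite{Bel}]
If an orbit equivalence between $T$ and $S$ has integrable cocycles, then $T$ is conjugate to $S$ or to $S^{-1}$.
\end{theorem*}

Carderi, Joseph, Le Ma\^itre and Tessera~\cite{CJLMT} showed that this conclusion fails for every sublinear $\omega$. As for equivalences between prescribed systems, Kerr and Li~\cite{KL} constructed a Shannon orbit equivalence from any odometer to the universal one. Correia~\cite{Cor} proved that their construction can be made $\omega$-integrable whenever $\omega(r)=o(r^{1/3})$, and extended it to certain other rank-one systems. Naryshkin and Petrakos~\cite{NP} then obtained sub-$L^1$ orbit equivalence for every pair of odometers, and Correia and Petrakos~\cite[Theorem~A]{CP} for every pair of rank-one systems. The latter result is also what completes the proof that Belinskaya's theorem is optimal for each individual ergodic transformation~\cite[Section~4]{CP}.

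Our purpose is to give a simple proof of the theorem of Correia and Petrakos. It comes with a bound on the integrals, which for odometers is already in~\cite{NP}.

\begin{theoremletter}\label{TheoremA}
Let $T\in\Aut(X,\mu)$ and $S\in\Aut(Y,\nu)$ be of rank one. Then $T$ and $S$ are sub-$L^1$ orbit equivalent. More precisely, for every non-decreasing sublinear $\omega\colon\R_+\to\R_+$ and every $\eps>0$, there is an orbit equivalence between them with
\[
\int_X\omega(|c_T|)\,d\mu\le\omega(1)+\eps\quad\text{and}\quad\int_Y\omega(|c_S|)\,d\nu\le\omega(1)+\eps.
\]
\end{theoremletter}

We keep the back-and-forth scheme of~\cite{NP}, on which~\cite{CP} is also based. In that scheme, rapidly growing towers are taken alternately from the two systems, and the levels of each tower are mapped to those of the previous one. Each map is built from the inverse of its predecessor, and the few new jumps are bounded crudely. The difficulty for rank-one systems comes from the spacers. In~\cite{CP} they are gathered into auxiliary blocks, which interleave with the copies of a tower, and the cocycles are estimated by a case analysis of this interleaving.

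Two observations let us avoid that work. First, if a tower has height $k$, then the levels met along \emph{any} orbit segment of length $k$ can be put in their proper places by exchanging three intervals, however the spacers are distributed. Second, after deleting a few top levels, each height divides the next one, even though consecutive towers belong to different systems. The exchanges then assemble into periodic permutations $\pi_n$ of $\Z$, and the whole construction is the recursion
\[
\psi_0=\id,\qquad\psi_{n+1}=\psi_n^{-1}\circ\pi_n.
\]
One inequality for composition with an exchange bounds all the cocycles. The maps induced by the $\psi_n$ form an inverse system whose limit is a copy of both $X$ and $Y$. Fatou's lemma, which gives integrability in~\cite{CP}, here also shows that orbits are matched, so we need not prove that the approximating cocycles stabilise. We use neither $(C,F)$-models nor an isomorphism criterion for them.

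The second observation has precedents. Top levels are deleted in~\cite{CP} too, there in order to create spacers. Danilenko and Vieprik~\cite{DV} arrange an alternating divisibility, for products of cutting parameters rather than heights, to construct explicit (non-quantitative) orbit equivalences between rank-one actions.

Section~\ref{sec:prelim} collects what we need about towers, including the first observation. Theorem~\ref{TheoremA} is proved in Section~\ref{sec:proof}, using nothing further except standard measure theory.

\section{Preliminaries on rank-one systems}\label{sec:prelim}

\textbf{Towers and their levels.} We write $[k]=\{0,1,\dots,k-1\}$, and all intervals are intervals of integers. A \emph{tower} of height $k$ for $T$ consists of pairwise disjoint Borel sets $B,TB,\dots,T^{k-1}B$ of positive measure, called its \emph{levels}; the set $B$ is its \emph{base}. We use one symbol $\cR$ for the tower and for the union of its levels. The \emph{level map} $\ell\colon\cR\to\Z/k\Z$ takes the value $i\bmod k$ on $T^iB$. It satisfies
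\begin{equation}\label{eq:step}
\ell(Tx)=\ell(x)+1\qquad\text{whenever }x,Tx\in\cR.
\end{equation}
This is clear unless $x$ is in the top level, and in that case the only level that can contain $Tx$ is the base.

\begin{definition}\label{def:rankone}
An invertible p.m.p.\ transformation of a standard atomless probability space is of \textbf{rank one} if it has a sequence of towers such that, modulo null sets,
\begin{enumerate}
\item the heights tend to infinity and the measures of the towers tend to $1$;
\item each level of each tower is a union of levels of the next tower;
\item the levels of all the towers together generate the $\sigma$-algebra.
\end{enumerate}
\end{definition}

The towers of any cutting-and-stacking construction, as in~\cite[Definition~2.1]{CP}, have these properties; see~\cite{Fer} for background. After discarding an invariant null set, we may and do assume that the transformation is a free Borel automorphism, that (2) holds exactly, and that the levels separate points.

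\begin{lemma}\label{lem:levels}
Pass to a subsequence of the towers in Definition~\ref{def:rankone} and delete some top levels from each. The resulting towers have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{item:nested} If two points share a level of some tower and one of them lies in an earlier tower, then they share a level of that earlier tower.
\item\label{item:separate} Two points that share a level in infinitely many of the towers are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
Every remaining level is a level of an original tower. If $L$ is any original level, then by (2) two points that share a level of a later tower are both in $L$ or both outside $L$. This gives~\ref{item:nested}. It also gives~\ref{item:separate}, because the sets $L$ separate points.
\end{proof}

\textbf{Sorting an orbit segment.} For a tower of height $7$, the levels along an orbit segment of length $7$ might read $5,6,\ast,\ast,0,1,2$, where $\ast$ marks a point outside the tower. Writing $3,4$ in place of the stars gives a permutation of $[7]$ made of three translations. The general case is no different.

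\begin{lemma}\label{lem:sort}
Let $\cR$ be a tower for $T$ with base $B$ and height $k$, and let $x\in X$. There are a permutation $\tau$ of $[k]$ and a partition of $[k]$ into at most three intervals, on each of which $\tau$ is a translation, such that
\[
T^tx\in T^{\tau(t)}B\qquad\text{for every }t\in[k]\text{ with }T^tx\in\cR.
\]
\end{lemma}

\begin{proof}
Distinct elements of $V=\{s\in\Z\mid T^sx\in B\}$ are at least $k$ apart. Let $-u$ be the element of $V$ in $(-k,0]$, with $u=k$ if there is none. Let $v$ be the element of $V$ in $(0,k)$, with $v=k$ if there is none. In all cases $0\le k-u\le v\le k$. Set
\[
\tau(t)=\begin{cases}
t+u&\text{if }0\le t<k-u,\\
t+u-v&\text{if }k-u\le t<v,\\
t-v&\text{if }v\le t<k.
\end{cases}
\]
The three images $[u,k)$, $[k-v,u)$ and $[0,k-v)$ partition $[k]$, so $\tau$ is a permutation. Suppose that $T^tx\in T^iB$ with $t,i\in[k]$. Then $t-i\in V\cap(-k,k)$. So either $i=t+u$, which forces $t<k-u$, or $i=t-v$, which forces $t\ge v$. In both cases $\tau(t)=i$.
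\end{proof}

\section{Proof of Theorem~\ref{TheoremA}}\label{sec:proof}

Fix $T$, $S$, $\omega$ and $\eps$ as in the statement. As $\eps$ is arbitrary, we may replace $\omega(r)$ by $\omega(r)+\eps\sqrt r$, and so assume that $\omega(r)\to\infty$.

\subsection{Preliminary work on the towers}

Put $k_{-1}=1$. We inductively choose towers $\cR_0,\cR_1,\dots$ of heights $k_0,k_1,\dots$, the even-numbered ones for $T$ and the odd-numbered ones for $S$, such that $\cR_n$ has measure at least $1-2^{-n}$ and
\begin{equation}\label{eq:growth}
k_{n-1}\text{ divides }k_n,\qquad 6k_{n-1}\frac{\omega(2k_n)}{k_n}\le\frac{\eps}{2^{n+1}}.
\end{equation}
To obtain $\cR_n$, take a tower from the defining sequence of the appropriate system, later than those already used, and let $h$ be its height. Delete fewer than $k_{n-1}$ top levels so that the height becomes a multiple of $k_{n-1}$. The measure lost is less than $k_{n-1}/h$ and $\omega$ is sublinear, so every sufficiently late tower will do.

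Lemma~\ref{lem:levels} applies to the even-numbered towers and to the odd-numbered ones. Let $F_n=\Z/k_n\Z$ and let $\ell_n\colon\cR_n\to F_n$ be the level map. By the Borel--Cantelli lemma, after discarding further invariant null sets, each point of $X$ lies in $\cR_n$ for all large even $n$, and each point of $Y$ lies in $\cR_n$ for all large odd $n$. Given $x\in X$, $y\in Y$ and $c\in\Z$, repeated use of~\eqref{eq:step} therefore yields
\begin{equation}\label{eq:shift}
\begin{aligned}
\ell_n(T^cx)&=\ell_n(x)+c&&\text{for all large even }n,\\
\ell_n(S^cy)&=\ell_n(y)+c&&\text{for all large odd }n.
\end{aligned}
\end{equation}

\subsection{Definition of the maps \texorpdfstring{$\psi_n$ and $\varphi_n$}{psi and phi}}

A \emph{$k$-block} is an interval $ik+[k]$ with $i\in\Z$. A permutation $\sigma$ of $\Z$ \emph{preserves $k$-blocks} if it maps each of them onto itself, and it is \emph{$k$-periodic} if $\sigma(t+k)=\sigma(t)+k$ for all $t$. Each of these two properties passes to products and inverses, and persists when $k$ is replaced by a multiple.

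A \emph{$k$-exchange} is a permutation of $\Z$ that preserves $k$-blocks and for which every $k$-block splits into at most three intervals, on each of which the permutation is a translation. The inverse of a $k$-exchange is again a $k$-exchange.

\begin{lemma}\label{lem:pi}
For every $n\ge0$ there is a $k_{n+2}$-periodic $k_n$-exchange $\pi_n$ such that, whenever a point $x\in\cR_n$ lies in level $t\in[k_{n+2}]$ of $\cR_{n+2}$, we have $\ell_n(x)=\pi_n(t)\bmod k_n$.
\end{lemma}

\begin{proof}
Suppose that $n$ is even; for odd $n$, replace $T$ by $S$. Fix a point $b$ in the base of $\cR_{n+2}$. For each multiple $a$ of $k_n$ in $[k_{n+2}]$, let $\tau_a$ be given by Lemma~\ref{lem:sort} for the tower $\cR_n$ and the point $T^ab$, and set
\[
\pi_n(a+s)=a+\tau_a(s)\qquad(s\in[k_n]).
\]
Since $k_n$ divides $k_{n+2}$, this defines a permutation of $[k_{n+2}]$ whose $k_{n+2}$-periodic extension is a $k_n$-exchange. If $x$ and $t$ are as in the statement, then $x$ and $T^tb$ share a level of $\cR_{n+2}$. By Lemma~\ref{lem:levels}\ref{item:nested}, $T^tb\in\cR_n$ and $\ell_n(x)=\ell_n(T^tb)=\pi_n(t)\bmod k_n$.
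\end{proof}

Define permutations of $\Z$ by
\begin{equation}\label{eq:recursion}
\psi_0=\id,\qquad\psi_{n+1}=\psi_n^{-1}\pi_n.
\end{equation}
By induction, $\psi_n$ is $k_{n+1}$-periodic and preserves $k_{n-1}$-blocks. In particular it induces a permutation of $F_{n+1}$. Following this permutation by reduction modulo $k_n$, we get a map
\[
\varphi_n\colon F_{n+1}\to F_n,\qquad\varphi_n(t\bmod k_{n+1})=\psi_n(t)\bmod k_n,
\]
which sends the uniform measure to the uniform measure. Since $\psi_n\psi_{n+1}=\pi_n$, Lemma~\ref{lem:pi} says that
\begin{equation}\label{eq:intertwine}
\varphi_n\circ\varphi_{n+1}\circ\ell_{n+2}=\ell_n\qquad\text{on }\cR_n\cap\cR_{n+2}.
\end{equation}

\subsection{An estimate for the cocycles}

\begin{notation}
If $\sigma$ is a $p$-periodic permutation of $\Z$, then $\lambda_\sigma(t)=\sigma(t+1)-\sigma(t)$ depends only on $t\bmod p$. We put
\[
E(\sigma)=\frac1p\sum_{t\in[p]}\omega(|\lambda_\sigma(t)|),
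\]
which is independent of the choice of the period $p$.
\end{notation}

\begin{lemma}\label{lem:cost}
Suppose that $j$ divides $k$. Let $\sigma$ be a periodic permutation that preserves $j$-blocks, and let $\pi$ be a periodic $k$-exchange. Then
\[
\max\{E(\sigma\pi),E(\pi\sigma)\}\le E(\sigma)+6j\,\frac{\omega(2k)}{k}.
\]
\end{lemma}

\begin{proof}
Both products preserve $k$-blocks, so $|\lambda_{\sigma\pi}|$ and $|\lambda_{\pi\sigma}|$ are everywhere less than $2k$. The periodic set $D=\{t\in\Z\mid\lambda_\pi(t)\ne1\}$ has at most three points in each $k$-block, so its density is at most $3/k$.

For $t\notin D$ we have $\lambda_{\sigma\pi}(t)=\lambda_\sigma(\pi(t))$. As $\pi$ permutes the residues modulo a common period of $\sigma$ and $\pi$, averaging gives $E(\sigma\pi)\le E(\sigma)+3\omega(2k)/k$.

If $t$ is at distance at least $j$ from $D$, then $\pi$ is a translation on $(t-j,t+j]$. This interval contains $\sigma(t)$ and $\sigma(t+1)$, because $\sigma$ moves each integer by less than $j$. Hence $\lambda_{\pi\sigma}(t)=\lambda_\sigma(t)$. The remaining integers $t$ have density at most $3(2j-1)/k$, so $E(\pi\sigma)\le E(\sigma)+6j\,\omega(2k)/k$.
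\end{proof}

\begin{corollary}\label{cor:cost}
For every $n\ge0$ we have $E(\psi_n)\le\omega(1)+\eps$.
\end{corollary}

\begin{proof}
Let $e_n=\max\{E(\psi_n),E(\psi_n^{-1})\}$, so that $e_0=\omega(1)$. By~\eqref{eq:recursion}, $\psi_{n+1}=\psi_n^{-1}\pi_n$ and $\psi_{n+1}^{-1}=\pi_n^{-1}\psi_n$. Apply Lemma~\ref{lem:cost} to both products, with $j=k_{n-1}$ and $k=k_n$. By~\eqref{eq:growth} we get $e_{n+1}\le e_n+\eps/2^{n+1}$, and the bound follows by summation.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{TheoremA}]
We first identify both $X$ and $Y$ with the inverse limit
\[
Z=\Big\{z\in\prod_{n\ge0}F_n\ \Big|\ z_n=\varphi_n(z_{n+1})\text{ for all }n\ge0\Big\}.
\]
The maps $\varphi_n$ respect the uniform measures, so $Z$ carries a Borel probability measure $m$ under which every coordinate is uniformly distributed.

Each coordinate of a point of $Z$ determines all the earlier ones. Hence, by~\eqref{eq:intertwine}, for every $x\in X$ there is exactly one point $\alpha(x)\in Z$ with
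\[
\alpha(x)_n=\ell_n(x)\qquad\text{for all large even }n.
\]
The map $\alpha$ is injective by Lemma~\ref{lem:levels}\ref{item:separate}. Let $A\subset Z$ depend on finitely many coordinates. For every large $n$ we can write $A=\{z\in Z\mid z_n\in A_n\}$, where $A_n\subset F_n$ has $m(A)k_n$ elements. Along even $n$, the indicator functions of the sets $\ell_n^{-1}(A_n)$ converge pointwise to that of $\alpha^{-1}(A)$, and
\[
\mu(\ell_n^{-1}(A_n))=\mu(\cR_n)\,m(A)\longrightarrow m(A).
\]
Thus $\alpha$ is Borel and $\alpha_*\mu=m$. An injective Borel map between standard Borel spaces has Borel image and Borel inverse~\cite[Corollary~15.2]{Kec}, so $\alpha$ is a measure isomorphism. In the same way, the odd-numbered towers give a measure isomorphism $\beta\colon(Y,\nu)\to(Z,m)$ with $\beta(y)_n=\ell_n(y)$ for all large odd $n$.

Let $\varphi=\beta^{-1}\circ\alpha$. For almost every $x$ we have $\beta(\varphi(x))=\alpha(x)\in Z$, and therefore
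\begin{equation}\label{eq:phi}
\ell_n(\varphi(x))=\varphi_n(\ell_{n+1}(x))\qquad\text{for all large odd }n.
\end{equation}

We now find the cocycle $c_T$. For odd $n$, define $c_n\colon\cR_{n+1}\to\Z$ by $c_n(x)=\lambda_{\psi_n}(\ell_{n+1}(x))$, which makes sense because $\psi_n$ is $k_{n+1}$-periodic. Apply~\eqref{eq:phi} to $Tx$ and to $x$, and use~\eqref{eq:shift}. For almost every $x$ and all large odd $n$, we obtain
\begin{equation}\label{eq:increment}
\ell_n(\varphi(Tx))=\varphi_n(\ell_{n+1}(x)+1)=\ell_n(\varphi(x))+c_n(x)\qquad\text{in }F_n.
\end{equation}
The levels of a tower have equal measure, so $\int_{\cR_{n+1}}\omega(|c_n|)\,d\mu=\mu(\cR_{n+1})E(\psi_n)$. By Fatou's lemma and Corollary~\ref{cor:cost}, the function
\[
g(x)=\liminf_{n\to\infty,\ n\text{ odd}}\omega(|c_n(x)|)
\]
satisfies $\int_Xg\,d\mu\le\omega(1)+\eps$. In particular, $g$ is finite almost everywhere.

Fix $x$ such that $g(x)<\infty$ and~\eqref{eq:increment} holds for all large odd $n$. Since $\omega(r)\to\infty$, the integers $c_n(x)$ are bounded along a subsequence that realises the lower limit. So there is an integer $c$ with $\omega(|c|)=g(x)$ and $c_n(x)=c$ for infinitely many odd $n$. For all sufficiently large such $n$, equations~\eqref{eq:increment} and~\eqref{eq:shift} give
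\[
\ell_n(\varphi(Tx))=\ell_n(\varphi(x))+c=\ell_n(S^c\varphi(x)).
\]
By Lemma~\ref{lem:levels}\ref{item:separate}, $\varphi(Tx)=S^c\varphi(x)$. Hence $c_T$ is defined almost everywhere, and
\[
\int_X\omega(|c_T|)\,d\mu=\int_Xg\,d\mu\le\omega(1)+\eps.
\]

Corollary~\ref{cor:cost} holds for both parities of $n$. The same argument therefore applies to $\varphi^{-1}=\alpha^{-1}\circ\beta$, with $T$ and $S$ interchanged and with even and odd interchanged. It shows that $c_S$ is defined almost everywhere and that $\int_Y\omega(|c_S|)\,d\nu\le\omega(1)+\eps$. So $\varphi$ is an orbit equivalence with the required bounds.
\end{proof}

\end{document}
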